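# A short proof of the Bernstein theorem for stable minimal multiple junction surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** G. Wang proved that a complete, stable, orientable minimal multiple junction surface in $\mathbb R^3$ has flat sheets, provided it has constant angles, a compact junction and quadratic area growth. We give a short proof directly from the definition of stability, without the second variation formula for junction surfaces. The proof also shows that either one of the last two hypotheses is enough.

## 1. Statement and background

### Setting

We follow [W1], with the numbering of its arXiv version. Let $\Sigma_1,\dots,\Sigma_q$ be smooth surfaces, the *sheets*, whose boundaries are all identified with one nonempty $1$-manifold $\Gamma$. Let $M$ be the glued space, which we take to be connected. A map on $M$ is *smooth* if it is smooth up to the boundary on each sheet. Derivatives need not match across $\Gamma$.

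A *multiple junction surface* is such an $M$, together with weights $\theta_i>0$ and a smooth map $x:M\to\mathbb R^3$ that immerses each sheet. We write $\tau_i$ for the outer unit conormal of $\Sigma_i$, $\kappa$ for the curvature vector of $\Gamma$, and $A$ for the second fundamental form of the sheets. Integrals and areas are weighted:
$$\int_M=\sum_i\theta_i\int_{\Sigma_i}.$$

- $M$ is *minimal* if each sheet has zero mean curvature and $\sum_i\theta_i\tau_i=0$ along $\Gamma$.
- $M$ is *stable* if area has nonnegative second derivative under every smooth, compactly supported variation of $x$.
- $M$ is *complete* if its length metric $d$ is complete. Closed balls are then compact, by the Hopf–Rinow theorem for locally compact length spaces [BBI, §2.5].
- $M$ has *quadratic area growth* if, for some $p\in M$ and $C>0$, the $d$-ball $B_R(p)$ has area at most $CR^2$ for all $R\ge1$. The same bound for extrinsic balls implies this one.
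- $M$ is *orientable with constant angles* if the sheets have unit normals $\nu_i$ such that each $\nu_i\cdot\nu_j$ is constant on $\Gamma$.

In [W1, §6] the angles are measured between the conormals. The sheets are oriented there so that some unit normal field $W_0$ of $\Gamma$ satisfies $W_0=\cos\alpha_i\,\tau_i+\sin\alpha_i\,\nu_i$, with $\alpha_i$ constant and $\sin\alpha_i\ne0$. Solving for $\nu_i$ shows that the products $\nu_i\cdot\nu_j$ are constant, so our definition covers that setting.

When $\Gamma$ is connected, orientable sheets can always be oriented so that $\nu_i\cdot\nu_j=\tau_i\cdot\tau_j$. When $\Gamma$ is disconnected, the orientation convention, here as in [W1, §6], excludes one-sided gluings such as two annuli forming a Klein bottle.

> **Theorem.** Let $M$ be a complete, stable, minimal multiple junction surface in $\mathbb R^3$, orientable with constant angles. Suppose that
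>
> (a) $M$ has quadratic area growth, **or**
>
> (b) $\Gamma$ is compact.
>
> Then every sheet is flat.

### Previous results

For smooth two-sided surfaces, flatness is due to do Carmo–Peng [dCP], Fischer-Colbrie–Schoen [FS] and Pogorelov [P].

The main theorem of [W1] (Theorems 1.2 and 6.1) is the statement above under (a) **and** (b). Its proof first derives the second variation formula for an arbitrary variation of $M$. It then uses Simons' identity, $L^p$ estimates of Schoen–Simon–Yau type and an analysis of the zeros of $|A|$. A separate Gauss–Bonnet argument treats the case where one sheet is flat.

The simplest earlier treatment I know is Wang's sequel [W2]. It proves the analogous theorem for Plateau surfaces, with locally constant test functions and logarithmic cutoffs. In an appendix it removes the restriction on $\Gamma$ from [W1], so statement (a) is Wang's. The sequel still works with the general second variation formula, which it quotes from [W1], and with the spaces of "compatible" functions to which that formula applies.

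### What is new

**A proof without the junction second variation formula.** We use two explicit variations which, on each sheet, are a constant rotation of one normal field and one tangent field. When the two second derivatives of area are added, all mixed terms cancel, so they never have to be computed. The normal field is handled pointwise and the tangent field by Stokes' theorem.

This removes the linearization of the mean curvature, the normals and the conormals in [W1, §3]. It also removes the compatible function spaces and the lifting of their elements to vector fields. None of the other tools of [W1] listed above is needed. Sections 2 and 3 are the whole proof of Wang's theorem, and they use no result of [W1] or [W2].

**No area hypothesis for compact junctions.** Section 4 proves case (b) with the same cutoff and a one-variable inequality. For compact $\Gamma$, this removes the area hypothesis, as asked in [W1, Question 7.2]. One could also approach (b) through Fischer-Colbrie's theory of surfaces of finite index [FC]. Our argument avoids that theory.

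**Borrowed ideas.** Rotating a normal field of $\Gamma$ through $90^\circ$ and then using $\sum\theta_i\tau_i=0$ is an idea from [W1, §6], where it fixes the sign of one error term. The logarithmic cutoff is classical, and is used for junctions in [W2]. Controlling area by curvature along geodesics, as in Section 4, goes back to Pogorelov [P]; see also [CM].

## 2. An inequality with no junction term

First consider a single minimal surface $x:\Sigma\to\mathbb R^3$, with unit normal $\nu$, outer conormal $\tau$ and boundary curvature vector $\kappa$. Let $V:\Sigma\to\mathbb R^3$ be smooth with compact support, which may meet $\partial\Sigma$. Put
$$Q(V)=\frac{d^2}{dt^2}\Big|_{t=0}\operatorname{Area}(x+tV),$$
the area being taken over the support of $V$.

**Lemma.** $Q$ is a quadratic form. For a function $\rho$, and for a tangent field $Y$ with $Y=f\tau$ on $\partial\Sigma$, both smooth and compactly supported,
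$$Q(\rho\nu)=\int_\Sigma\big(|\nabla\rho|^2-|A|^2\rho^2\big),\qquad Q(Y)=-\int_{\partial\Sigma}f^2\,\kappa\cdot\tau .$$

*Proof.* At a given point, choose orthonormal principal directions with $e_1\times e_2=\nu$, and write $\partial_1,\partial_2$ for the derivatives along them. By minimality,
$$\partial_1\nu=-ke_1,\qquad \partial_2\nu=ke_2,\qquad |A|^2=2k^2 .$$
The area element of $x+tV$ is the length of
$$(e_1+t\,\partial_1V)\times(e_2+t\,\partial_2V)=\nu+tB+t^2\,\partial_1V\times\partial_2V ,$$
where $B$ has tangential part $-(\nu\cdot\partial_1V)e_1-(\nu\cdot\partial_2V)e_2$. Differentiating this length twice at $t=0$ gives
$$Q(V)=\int_\Sigma\Big[(\nu\cdot\partial_1V)^2+(\nu\cdot\partial_2V)^2+2\det(\nu,\partial_1V,\partial_2V)\Big].\tag{1}$$
This is quadratic in $V$. For $V=\rho\nu$ the integrand is $|\nabla\rho|^2-2k^2\rho^2$, which proves the first formula.

Now write $Y=y_1e_1+y_2e_2$ at the point. Differentiating $\nu\cdot Y=0$ gives $\nu\cdot\partial_1Y=ky_1$ and $\nu\cdot\partial_2Y=-ky_2$. Hence the $1$-form $\omega=(\nu\times Y)\cdot dY$ satisfies
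$$\begin{aligned}
d\omega(e_1,e_2)&=(\partial_1\nu\times Y)\cdot\partial_2Y-(\partial_2\nu\times Y)\cdot\partial_1Y+2\det(\nu,\partial_1Y,\partial_2Y)\\
&=k^2y_2^2+k^2y_1^2+2\det(\nu,\partial_1Y,\partial_2Y).
\end{aligned}$$
This is the integrand of (1), so $Q(Y)=\int_{\partial\Sigma}\omega$ by Stokes' theorem. The positively oriented unit tangent of $\partial\Sigma$ is $T=\nu\times\tau$. With primes denoting arclength derivatives,
$$\omega(T)=fT\cdot(f\tau)'=f^2\,T\cdot\tau'=-f^2\,\kappa\cdot\tau .\qquad\square$$

**Proposition.** Let $M$ be a stable minimal multiple junction surface, orientable with constant angles. Then every compactly supported Lipschitz function $\rho$ on $M$ satisfies
$$\int_M|A|^2\rho^2\le\int_M|\nabla\rho|^2.\tag{2}$$

*Proof.* The normal bundle of $\Gamma$ has a smooth orthonormal frame $E,F$ in which every $\nu_i$ has constant coordinates:
$$\nu_i=a_iE+b_iF,\qquad a_i^2+b_i^2=1 .$$
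Indeed, if some $\nu_j\neq\pm\nu_1$, apply Gram–Schmidt to $\nu_1,\nu_j$. Otherwise take $E=\nu_1$ and $F=\tau_1$.

The unit vector $-b_iE+a_iF$ is orthogonal to $\Gamma$ and to $\nu_i$, so it equals $\pm\tau_i$. Extend it to any smooth tangent field $X_i$ on $\Sigma_i$. The identities
$$E=a_i\nu_i-b_iX_i,\qquad F=b_i\nu_i+a_iX_i$$
hold on $\Gamma$, and we use them to define $E$ and $F$ on all of $\Sigma_i$. This gives two smooth maps $E,F:M\to\mathbb R^3$.

Suppose first that $\rho$ is smooth, and let $Q_i$ be the form $Q$ of $\Sigma_i$. Since $a_i$ and $b_i$ are constants, the mixed terms cancel, and the Lemma gives
$$\begin{aligned}
Q_i(\rho E)+Q_i(\rho F)&=Q_i(\rho\nu_i)+Q_i(\rho X_i)\\
&=\int_{\Sigma_i}\big(|\nabla\rho|^2-|A|^2\rho^2\big)-\int_\Gamma\rho^2\,\kappa\cdot\tau_i .
\end{aligned}$$
Multiply by $\theta_i$ and sum over $i$. The left side becomes nonnegative, by stability under the variations $x+t\rho E$ and $x+t\rho F$. The integrals over $\Gamma$ cancel, because $\sum_i\theta_i\tau_i=0$. This proves (2) for smooth $\rho$.

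The Lipschitz case follows by mollifying in charts, using a partition of unity. Near $\Gamma$, take coordinates $(s,u)$, $u\ge0$, on each sheet, with the same parameter $s$ on $\Gamma=\{u=0\}$. Convolve $\rho(s,\max\{u-\delta,0\})$ with the same mollifier of radius $\delta$ on every sheet. The results agree on $\Gamma$, have supports in a fixed compact set, and converge to $\rho$ in $H^1$ on each sheet as $\delta\to0$. $\square$

## 3. Proof under (a): Wang's theorem

For an integer $N\ge1$, set
$$\varphi_N(r)=\max\Big\{1-\frac{\log(1+r)}{N},\,0\Big\}.$$
Let $r=d(\cdot,p)$ and $\rho_N=\varphi_N(r)$. This function is Lipschitz, and its support is compact by completeness.

For $m=1,\dots,N$, the set $\{e^{m-1}\le 1+r<e^m\}$ has area at most $Ce^{2m}$, and $|\nabla\rho_N|\le e^{1-m}/N$ almost everywhere on it. Outside these sets $\rho_N=0$. So (2) gives
$$\int_M|A|^2\rho_N^2\le\sum_{m=1}^N Ce^{2m}\,\frac{e^{2-2m}}{N^2}=\frac{Ce^2}{N}.$$
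As $N\to\infty$, $\rho_N$ increases to $1$ at every point. Hence $A\equiv0$. $\square$

This proves the main theorem of [W1]. Compactness of $\Gamma$ was not used, so it also proves the straight-line case [W1, Theorem 1.3].

## 4. Proof under (b): no area hypothesis

Now let $r=d(\cdot,\Gamma)$, $\varphi=\varphi_N$ and $\rho_N=\varphi(r)$. The support of $\rho_N$ is compact because $\Gamma$ is compact and $M$ is complete. On each sheet, $r$ is the distance to the boundary of that sheet.

We use the standard normal coordinates of a complete surface with boundary; see, for example, [S]. For $s\in\Gamma$, let $c(s)\in(0,\infty]$ be the time up to which the inward normal geodesic from $s$ minimizes the distance to the boundary. The normal exponential map sends $\{(s,r):0\le r<c(s)\}$ diffeomorphically onto a subset of the sheet of full measure. The area element is $J\,dr\,ds$ with $J>0$, and
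$$J(0)=1,\qquad |J'(0)|\le|\kappa|,\qquad J''=-KJ=\tfrac12|A|^2J\ge0 .$$
Here primes denote $r$-derivatives and $K$ is the Gauss curvature. Put $\Lambda=\max\{1,\max_\Gamma|\kappa|\}$. For $r<c=c(s)$, Taylor's formula gives
$$J(r)\le\Lambda(1+r)+\int_0^r(r-t)\,J''(t)\,dt.\tag{3}$$

The function $\varphi$ is nonnegative, nonincreasing and convex. Hence $(r-t)|\varphi'(r)|\le\varphi(t)$ for almost every $r>t$, and so
$$\int_t^\infty(r-t)\,\varphi'(r)^2\,dr\le\varphi(t)\int_t^\infty|\varphi'(r)|\,dr=\varphi(t)^2 .$$
Direct integration gives $\int_0^\infty(1+r)\,\varphi'(r)^2\,dr=1/N$.

Multiply (3) by $\varphi'(r)^2$, integrate over $[0,c)$, and exchange the order of integration. Since $J''\ge0$, we get
$$\int_0^c(\varphi')^2J\,dr\le\frac\Lambda N+\int_0^c\varphi^2J''\,dr=\frac\Lambda N+\frac12\int_0^c|A|^2\varphi^2J\,dr .$$
Integrate over $\Gamma$, sum over the sheets with their weights, and apply (2):
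$$\int_M|A|^2\rho_N^2\le\int_M|\nabla\rho_N|^2\le\frac{\Lambda\,\operatorname{length}(\Gamma)\sum_i\theta_i}{N}+\frac12\int_M|A|^2\rho_N^2 .$$
The last term is finite, so it can be absorbed on the left. Letting $N\to\infty$ gives $A\equiv0$. $\square$

## References

[BBI] D. Burago, Yu. Burago and S. Ivanov, *A Course in Metric Geometry*, Graduate Studies in Mathematics 33, Amer. Math. Soc., 2001.

[CM] T. H. Colding and W. P. Minicozzi II, Estimates for parametric elliptic integrands, *Int. Math. Res. Not.* 2002, no. 6, 291–297.

[dCP] M. do Carmo and C. K. Peng, Stable complete minimal surfaces in $\mathbb R^3$ are planes, *Bull. Amer. Math. Soc.* 1 (1979), 903–906.

[FC] D. Fischer-Colbrie, On complete minimal surfaces with finite Morse index in three manifolds, *Invent. Math.* 82 (1985), 121–132.

[FS] D. Fischer-Colbrie and R. Schoen, The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature, *Comm. Pure Appl. Math.* 33 (1980), 199–211.

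[P] A. V. Pogorelov, On the stability of minimal surfaces, *Soviet Math. Dokl.* 24 (1981), 274–276.

[S] Y. Sakurai, Rigidity of manifolds with boundary under a lower Ricci curvature bound, *Osaka J. Math.* 54 (2017), 85–119.

[W1] G. Wang, Curvature estimates for stable minimal surfaces with a common free boundary, *Calc. Var. Partial Differential Equations* 61 (2022), no. 4; arXiv:2102.09720.

[W2] G. Wang, Generalized Bernstein theorem for stable minimal Plateau surfaces, arXiv:2210.11500.
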